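# A short proof for deterministic contention resolution without a global clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Marco, Kowalski and Stachowiak proved that any $k$ out of $N$ stations, woken at arbitrary times, can resolve contention deterministically and non-adaptively with latency $O(k\log k\log N)$, provided that $k$ is known and successes are acknowledged. We give a one-page proof, using a single union bound over a single time window. We also give short proofs of their three companion theorems for unknown $k$, and strengthen two of them. In particular, we show that their $\Omega(k^2/\log k)$ lower bound is tight when $N$ is polynomial in $k$.

## 1. Introduction

### The model

There are $N\ge2$ stations, and rounds are indexed by the integers. A *protocol* assigns to each station $v$ a binary string $x_v(1),x_v(2),\dots$. Finite strings are padded with zeros.

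Under *contention $k$*, an adversary who knows the strings chooses at most $k$ distinct stations and an integer *offset* $a_v$ for each. Station $v$ becomes active in round $a_v+1$, and its *age* in round $t$ is $t-a_v$. While active, it transmits in round $t$ exactly when $x_v(t-a_v)=1$. It *succeeds* if it is the only station transmitting. Two or more simultaneous transmissions *collide*.

*With acknowledgments*, a station switches off at the end of the round in which it succeeds. *Without acknowledgments*, it stays active. The *latency* under contention $k$ is the worst-case age at which a station first succeeds.

Throughout, $\log$ is to base 2 and $\lambda=\lceil\log N\rceil$.

### Previous results

For simultaneous wake-up with acknowledgments, Komlós and Greenberg [5] obtained latency $O(k+k\log(N/k))$ using random strings. For arbitrary wake-up times, De Marco, Kowalski and Stachowiak [4, Theorems 1.1–1.4] proved the following.

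- **(A)** If $k$ is known, latency $O(k\log k\log N)$ is achievable with acknowledgments.
- **(B)** If $k$ is unknown, no protocol has latency $k^2/((4+o(1))\log k)$ for all $k$, even with acknowledgments.
- **(C)** If $k$ is unknown, latency $O(k^2\log N)$ is achievable without acknowledgments.
- **(D)** If $k$ is unknown, latency $O(k^2\log N/\log k)$ is achievable with acknowledgments, provided $\ln\ln N=O(\ln k)$.

De Marco and Kowalski [3] later achieved (C) by a polynomial-time Las Vegas construction. Cai et al. [1] obtained sharp bounds for the related setting of randomized memoryless protocols. I know of no improvement to (A), (B) or (D), and of no proof of (A) other than the original.

### What is new

The main contribution is a short proof of (A), with explicit constants and for all values of the parameters.

**Theorem 1.** *For all $2\le k\le N$ there is a protocol whose latency under contention $k$, with acknowledgments, is less than $200\,k\lceil\log N\rceil(\lceil\log k\rceil+2)$.*

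If only linear upper bounds on $k$ and $N$ are known, apply the theorem to those bounds.

The proof in [4, Section 2] follows a random execution forward in time. It cuts the execution into blocks and segments, and shows inductively that each segment contains a round of low load. Switch-offs make the rounds dependent, so it couples the successes to an auxiliary independent sequence and applies a Chernoff bound. It then analyses each station's last phase separately, and finally derandomizes.

Two observations replace these steps.

1. It suffices to examine the window just before the load *first* reaches $1/2$. In that window the load is automatically bounded from both sides.
2. The union bound can range over *switch-off times* as well as wake-up times. This costs only a constant factor, and it makes the rounds independent.

We also prove the other three results, so that all four theorems of [4] are covered.

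**Theorem 2.** *Fix $0<c<1/2$, let $k$ be sufficiently large, and let $N\ge k$. For every protocol there is an integer $\kappa\in[\sqrt k,k]$ such that the latency under contention $\kappa$ exceeds $c\kappa^2/\ln\kappa$, even with acknowledgments.*

**Theorem 3.** *For every $N$ there is a single protocol whose latency, for every contention $2\le k\le N$, is $O(k^2\log N)$ without acknowledgments and $O(k^2\log N/\log^2k)$ with acknowledgments.*

Theorem 2 raises the constant in (B) from $1/4$ to $1/2$. Theorem 3 contains (C), improves (D) by a factor of $\log k$, and removes the hypothesis on $N$.

For any fixed $0<\gamma\le1/2$, it follows that one protocol has latency $O(k^2/\log k)$ throughout the range $N^\gamma\le k\le N$. No protocol has latency $o(k^2/\log k)$ throughout that range.

### Credit

Several ingredients come from [4]:

- the exponentially increasing rates in Section 2, and the idea that a long period of moderate load would produce more than $k$ successes;
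- the weight bound, random wake-ups and jamming by pairs in Section 3;
- the inverse-square-root rates and the averaging of the load in Section 4.

Union bounds over wake-up patterns are standard in work on the wake-up problem; see, for example, [2]. The proofs below use no outside results and are independent of one another.

## 2. Proof of Theorem 1

Put
$$T=200k\lambda,\qquad L=(\lceil\log k\rceil+2)\,T,\qquad p(r)=\frac{2^{r/T}}{8k}\quad(1\le r\le L),$$
and $p(r)=0$ for $r>L$. Call $p(r)$ the *rate* at age $r$. The rate is at most $1/(4k)$ up to age $T$, doubles every $T$ rounds, and ends at $p(L)\in[1/2,1)$.

Choose all bits independently, with $\Pr[x_v(r)=1]=p(r)$.

**Step 1: a failure forces a window of moderate load.** This step is deterministic. Fix the strings and an execution, and let the *load* $\sigma(t)$ be the sum of the rates of the stations active in round $t$.

Suppose some station is still active at age $L$. The load is then at least $1/2$. Shift time so that the *first* round with load at least $1/2$ is round $T+1$. In particular, no active station has reached age $L$ before that round.

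In round $T+1$, the stations of age at most $T$ contribute at most $k/(4k)=1/4$ to the load. So the older stations contribute at least $1/4$. Each of them was active throughout rounds $1,\dots,T$, with at least half its present rate. Hence
$$\tfrac18\le\sigma(t)\le\tfrac12\qquad(1\le t\le T).\tag{1}$$

For each station active at some point of this window, record the triple $(v,a_v,b_v)$, where $b_v$ is its last active round in the window. Then
$$-L<a_v<T,\qquad 1\le b_v\le T.\tag{2}$$
For $1\le t\le T$, the triples determine the active set and the load:
$$A_t=\{v:a_v<t\le b_v\},\qquad \sigma(t)=\sum_{v\in A_t}p(t-a_v).$$
A station that succeeds switches off, so successes occur only in the rounds $b_v$. Thus
$$\sum_{v\in A_t}x_v(t-a_v)\ne1\quad\text{for every }t\in\{1,\dots,T\}\text{ other than the }b_v.\tag{3}$$

**Step 2: the union bound.** A *scenario* is a set of at most $k$ triples $(v,a_v,b_v)$, with distinct stations $v$, that satisfies (1) and (2). Here $A_t$ and $\sigma$ are defined by the formulas above. The definition does not involve the strings. By Step 1, it suffices to find strings for which no scenario satisfies (3).

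Fix a scenario and a round $t$ of the window, and write $p_v=p(t-a_v)$. By (1), the sum in (3) equals 1 with probability
$$\sum_{v\in A_t}p_v\prod_{u\in A_t\setminus\{v\}}(1-p_u)\ \ge\ \sigma(t)\bigl(1-\sigma(t)\bigr)\ \ge\ \frac7{64}\ >\ \frac1{10}.$$
Different rounds read different bits, so they are independent. Therefore (3) holds with probability at most
$$e^{-(T-k)/10}\le e^{-19k\lambda}.$$

Since $\lambda,k,N\le2^\lambda$, the number of possible triples is at most
$$N(L+T)T\le4\lambda NT^2\le2^{18+6\lambda}\le e^{17\lambda}.$$
So there are at most $e^{17k\lambda}$ scenarios. The probability that one of them satisfies (3) is at most $e^{-2k\lambda}<1$. ∎

**Remark.** Only stations with offsets in $(-L,T]$ appear in the proof. The same strings therefore work for any total number of distinct stations, as long as at most $k$ wake up in any $L+T$ consecutive rounds.

## 3. Proof of Theorem 2

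The proof in [4] divides the stations into many groups, one for each time scale, and chooses their sizes carefully. We use a single wake-up distribution and then repair the few rounds that it misses.

We may assume $c>1/4$. Fix $\varepsilon\in(0,1)$ such that
$$\beta=\frac{(1-\varepsilon)^3}{4c}\in\left(\tfrac12,1\right).$$
Suppose that the latency is at most $c\kappa^2/\ln\kappa$ for every integer $\kappa\in[\sqrt k,k]$. Put $L=\lfloor ck^2/\ln k\rfloor$.

**Step 1: the strings have many ones.** Every string contains a 1, since a station must succeed when woken alone. So the adversary can place the first transmission of any station in any round.

For each integer $\kappa\in[\sqrt k,k]$, every string has at least $\kappa$ ones among its first $c\kappa^2/\ln\kappa$ bits. Otherwise the first transmissions of at most $\kappa-1$ other stations could block them all.

For $\varepsilon k/4\le t\le L$, take
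$$\kappa_t=\left\lfloor\sqrt{t\ln t/(2c)}\right\rfloor.$$
For large $k$ we have $\ln t\le2\ln k$ and $\max(\sqrt t,\sqrt k)\le\kappa_t\le k$. It follows that $c\kappa_t^2/\ln\kappa_t\le t$. So every string has at least $\kappa_t$ ones among its first $t$ bits.

**Step 2: random wake-ups jam almost every round.** Wake $\lceil(1-\varepsilon)k\rceil$ stations independently, each in round $\lceil LU^2\rceil$ with $U$ uniform on $(0,1]$. Each wake-up round $s\in\{1,\dots,t\}$ has probability
$$\frac{\sqrt s-\sqrt{s-1}}{\sqrt L}\ge\frac1{2\sqrt{tL}}.$$

Let $X_t$ count the stations scheduled to transmit in round $t$, ignoring switch-offs. Each 1 among a station's first $t$ bits falls in round $t$ for a different wake-up round $s\le t$. Hence, for $\varepsilon k/4\le t\le L$ and large $k$,
$$\mathbb EX_t\ \ge\ \frac{(1-\varepsilon)k\,\kappa_t}{2\sqrt{tL}}\ \ge\ (1-\varepsilon)^2\frac{\sqrt{\ln t\,\ln k}}{2\sqrt2\,c}\ \ge\ (1-\varepsilon)^2\frac{\ln t}{4c}.$$
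Since $X_t$ is a sum of independent indicators,
$$\Pr[X_t\le1]\ \le\ \mathbb E\,\varepsilon^{X_t-1}\ \le\ \varepsilon^{-1}e^{-(1-\varepsilon)\mathbb EX_t}\ \le\ \varepsilon^{-1}t^{-\beta}.$$
The expected number of rounds $t\in[1,L]$ with $X_t\le1$ is therefore at most
$$\varepsilon k/4+O(L^{1-\beta})=\varepsilon k/4+o(k).$$
Fix an outcome with at most $\varepsilon k/3$ such rounds.

**Step 3: repair.** There are $\lfloor\varepsilon k\rfloor$ stations left to use. In each round $t\in[1,L]$ with $X_t\le1$, place the first transmissions of two of them.

Now nobody transmits before round 1, and at least two stations are scheduled in each of the rounds $1,\dots,L$. By induction on the round, nobody succeeds or switches off during this period. A station transmitting in round 1 therefore needs at least $L+1>ck^2/\ln k$ rounds, a contradiction. ∎

## 4. Proof of Theorem 3

We again fix the switch-off times in advance. The extra factor of $\log k$ comes from a comparison. In a round of small load, a success by some station is $k^{\Omega(1)}$ times likelier than a collision involving one given old station.

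Put $C=512$ and $R=21\lambda(CN)^2$. Choose all bits independently, with
$$\Pr[x_v(r)=1]=p(r)=\min\left\{\tfrac12,\sqrt{\lambda/r}\right\}\quad(1\le r\le R),$$
and $p(r)=0$ for $r>R$. We show that with positive probability the latency is at most $21\lambda B^2$ for every $k$ and in both models, where
$$B=\begin{cases}Ck&\text{without acknowledgments,}\\ \lceil Ck/\log k\rceil&\text{with acknowledgments.}\end{cases}$$
In both cases $C\le B\le CN$. On the window $W_B=(\lambda B^2,\,21\lambda B^2]$ we have $1/(5B)\le p(r)\le1/B$.

**Step 1: the ones are spread out.** Cut $W_B$ into $2\lambda B$ blocks of length $10B$. A given string is zero on a given block with probability at most $e^{-2}$. So it is zero on at least half the blocks with probability at most $(4/e^2)^{\lambda B}$. Moreover,
$$2^\lambda\sum_{B\ge C}(4/e^2)^{\lambda B}<\tfrac12.$$
Hence, with probability greater than $1/2$, the strings are *spread*: for every integer $B\in[C,CN]$, every string has a 1 in at least $\lambda B$ blocks of $W_B$.

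**Step 2: a failure forces many collisions at small load.** Suppose the strings are spread, and that in some execution station $v$ has not succeeded by age $21\lambda B^2$. Shift time so that $a_v=0$. Let $\sigma(t)$ be the sum of $p(t-a_u)$ over the stations $u\ne v$ active in round $t$. Call $t\in W_B$ *light* if $\sigma(t)\le4k/B$ and no station switches off in round $t$.

Mark one transmission of $v$ in each of $\lambda B$ blocks. Every marked round is a collision, so nobody switches off in it.

Consider another station $u$, and list the marked rounds from its wake-up onward. In the $(j+2)$-th of them, its age is at least $10Bj$. Its total contribution to $\sigma$ over the marked rounds is thus at most
$$2\cdot\frac12+\sum_{j=1}^{\lambda B}\sqrt{\frac{\lambda}{10Bj}}\ \le\ 1+\frac{2\lambda}{\sqrt{10}}\ \le\ 2\lambda.$$
So the average of $\sigma$ over the marked rounds is at most $2k/B$, and at least half of them are light.

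Call a light round *bad* if $v$ transmits and collides. Without acknowledgments, call it *good* if $v$ transmits alone. With acknowledgments, call it *good* if any station transmits alone. Station $v$ does not succeed in $W_B$, and nobody switches off in a light round. Hence in both models
$$\text{no light round is good, and at least }\lambda B/2\text{ light rounds are bad.}\tag{4}$$

**Step 3: the union bound.** Fix $k$ and the model. A *scenario* consists of $v$ and at most $k-1$ triples $(u,a_u,b_u)$ for distinct other stations. Here $-R<a_u<R$, and $b_u\in\{1,\dots,R,\infty\}$ is the switch-off round, with $\infty$ meaning "not by round $R$". Stations with other offsets, or which switch off before round 1, do not affect $W_B$ and are omitted.

A scenario determines the active stations in $W_B$ (with $v$ active throughout), the function $\sigma$, and the light rounds. The number of scenarios is at most
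$$(4NR^2)^k\le(2^{18}C^4)^{\lambda k}=2^{54\lambda k}.$$

Fix a scenario and draw the strings at random, without conditioning on their being spread. We claim that every light round $t$ satisfies
$$\Pr[\text{good}]\ge z\Pr[\text{bad}],\qquad z=\begin{cases}2&\text{without acknowledgments,}\\k^{1/4}&\text{with acknowledgments.}\end{cases}\tag{5}$$
Write $\sigma=\sigma(t)$. In both models, $\Pr[\text{bad}]\le p(t)\sigma\le\sigma/B$.

- Without acknowledgments, $\sigma\le4/C\le1/3$. So $\Pr[\text{good}]\ge p(t)(1-\sigma)\ge2p(t)\sigma$.
- With acknowledgments, $\sigma\le\frac14\log k$. The round is good if $v$ is silent and exactly one other station transmits. Since $1-q\ge4^{-q}$ for $0\le q\le1/2$,
$$\Pr[\text{good}]\ \ge\ \tfrac12\,\sigma4^{-\sigma}\ \ge\ \frac{\sigma}{2\sqrt k}\ \ge\ k^{1/4}\,\frac\sigma B.$$
The last inequality uses $B\ge Ck/\log k\ge Ck^{3/4}/4$.

This proves (5).

For each light round, let $Z_t$ be $0$ if the round is good, $z$ if it is bad, and $1$ otherwise. These variables are independent, and (5) gives $\mathbb EZ_t\le1$. If (4) holds, their product is at least $z^{\lambda B/2}$. By Markov's inequality, (4) has probability at most
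$$z^{-\lambda B/2}\le2^{-C\lambda k/8}=2^{-64\lambda k}.$$

Summing over the scenarios, the values of $k$ and the two models gives at most
$$2\sum_{k\ge2}2^{-10\lambda k}<\tfrac12.$$
So with positive probability the strings are spread and no scenario satisfies (4). By Step 2, these strings have the claimed latency. ∎
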